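\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rz}{{\mathbb R}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\sz}{{\mathbb S}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wcl}{\textup{w-cl}}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Direct Inversion of Operators of Toeplitz Type]{Direct Inversion of
Parameter-dependent\\ Operators of Toeplitz Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

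\begin{abstract}
We give a short proof of Seiler's theorem on the invertibility of
$P_1A(\lambda)P_0$ for large $\lambda$, where $A(\lambda)$ is a
parameter-dependent pseudodifferential operator of any real order on a closed
manifold and $P_0$, $P_1$ are pseudodifferential projections. The weakly
classical structure of the inverse and the statement on smoothing remainders are
included. The inverse is given by a single formula. It exists by a compactness
argument, and its structure is read off from the usual symbol recursion. All
analytic input comes from the calculus without parameter. The same proof covers
$P_1(\tau^\mu e^{i\theta}-A)P_0$ and projections that depend on the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Seeley \cite{Seel}, resolvents of elliptic differential
operators have been described by treating the spectral parameter as one more
covariable. Boundary conditions of Atiyah--Patodi--Singer type lead to another
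extension of the ordinary calculus, Schulze's operators of Toeplitz type
\cite{Schu}, which act between the ranges of pseudodifferential projections. The
two extensions do not combine directly. A fixed projection lies in the usual
parameter-dependent class only when it is a bundle homomorphism.

Seiler overcame this difficulty in \cite{Se2}. Let $A(\lambda)$,
$\lambda=(\tau,\theta)$, be a classical parameter-dependent operator of order
$\mu\in\rz$ on a closed manifold, and let $P_0,P_1$ be projections of order zero.
His main result, \cite[Theorem 5.1]{Se2}, states that $A_0=P_1AP_0$ is invertible
for large $\tau$ if its principal symbol, its angular symbol and its limit-family
are invertible between the ranges of the projections. The inverse has the form
$P_0BRP_1$. Here $R$ is a usual parameter-dependent operator of order $-\mu$, and
$B$ is \emph{weakly classical}: its homogeneous components are smooth in polar
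coordinates around $(\xi,\tau)=(0,1)$.

The proof in \cite{Se2} builds two new symbol calculi on $\rz^n$. It constructs
parametrices in them by asymptotic summation and two further corrections, and
transfers the outcome to manifolds. It then conjugates $P_1$ by a reduction of
orders, places the new projection in the calculus by a tensor product argument,
and applies the abstract Toeplitz theory of \cite{Se1}. A later treatment
\cite{Se3} obtains invertibility as an application of a more elaborate calculus,
in the spirit of Grubb and Seeley \cite{GrSe}.

We reach the same conclusion without these steps. Let $R$ have principal symbol
$(|\xi|^2+\tau^2)^{-\mu/2}$; it need not be invertible. Then, for large $\tau$,
\begin{equation}\label{eq:formula}
 A_0^{-1}=P_0\,(C^*C)^{-1}A_0^*R^*\,R\,P_1,\qquad
 C=\begin{pmatrix}RA_0\\ 1-P_0\end{pmatrix}.
\end{equation}
We regard $C^*C$ as a bounded elliptic family of \emph{ordinary} operators,
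indexed by a compact set that includes $\tau=\infty$. A compactness argument
inverts this family, and a small modification handles bounded $\tau$ at the same
time. The inverse is then already defined on the whole manifold, so it only
remains to compute its symbol in an arbitrary chart. The usual recursion does
this, and smoothness in polar coordinates survives each of its steps. In
particular, no operator has to be constructed from weakly classical symbols, and
their behaviour under changes of coordinates never enters.

Several ingredients are borrowed. The operator $C^*C$, the passage to adjoints,
and the identity \eqref{eq:inverse} below are used by Seiler in
\cite[Section 3.2]{Se1}. The polar coordinates and the limit-family come from
\cite{Se2}, the weighted homogeneous components appear in \cite{Se3}, and a
related symbol structure is due to Savin and Sternin \cite{SaSt}. Vasy
\cite{Vasy} observed that a joint algebra of ordinary and semiclassical operators
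inherits its composition law from ordinary families of higher order; Lemma
\ref{lem:product} follows this principle. His paper does not treat projections,
and it obtains invertibility by correcting a parametrix with the inverse of the
normal operator. The fact that an invertible limit-family has an invertible
angular symbol is noted, for Shubin operators, in \cite{Se4}. Compactness
arguments based on an elliptic estimate are classical. Our contribution is the
short route to the full theorem, centred on Proposition \ref{prop:left}. No
result of \cite{Se1,Se2,Se3,Se4,Vasy} is used in the proofs.

\section{Notation}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $F,F_0,F_1$ be
hermitian vector bundles over $M$. Norms, scalar products and adjoints of
operators refer to $L^2$. For a compact interval $I$ put
\[
 \Lambda=[0,\infty)\times I,\qquad \Lbar=[0,\infty]\times I,\qquad
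 \lambda=(\tau,\theta).
\]
The space $\Lbar$ is compact. We write $|\xi,\tau|=(|\xi|^2+\tau^2)^{1/2}$ and
$\spk{y}=(1+|y|^2)^{1/2}$. We fix a smooth function $\chi(\xi)$ which is $0$ for
$|\xi|\le1$ and $1$ for $|\xi|\ge2$.

\subsection{Operators without parameter}

A \emph{chart} is a coordinate neighbourhood $U\subset M$ together with
trivialisations of the bundles. By $S^m$ we denote the Fr\'echet space of
matrix-valued symbols on $U\times\rz^n$ with
$\partial_\xi^\alpha\partial_x^\beta t=O(\spk{\xi}^{m-|\alpha|})$, locally
uniformly in $x$. The corresponding operators on $M$ form the space
$L^m=L^m(M,F_0,F_1)$, and $L^m_\cl$ is the subspace of classical operators.

In each chart we fix a properly supported cut-off which is $1$ near the diagonal.
Multiplying the kernel of $T\in L^m$ by it gives an operator with a well-defined
symbol $t\in S^m$, the \emph{local symbol} of $T$. The topology of $L^m$ is
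defined by the local symbols and by the $C^\infty$-topology of the kernel off the
diagonal. We use four standard facts; see \cite[Section 18.1]{Horm}.

\smallskip\noindent
(F1) Composition $L^m\times L^{m'}\to L^{m+m'}$, the adjoint $L^m\to L^m$, and
the action $L^m\to\mathcal L(H^s,H^{s-m})$ are continuous. A family is bounded in
$L^{-\infty}$ if and only if it is bounded in $\mathcal L(H^{-s},H^s)$ for every
$s$. The local symbols of $TT'$ and $T^*$ have the expansions
\begin{equation}\label{eq:leibniz}
 \sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha t\,D_x^\alpha t',\qquad
 g_0^{-1}\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha D_x^\alpha
 (t^\dagger g_1).
\end{equation}
Here $\dagger$ is the conjugate transpose, and $g_j(x)$ is the metric of $F_j$
times the Riemannian density. If $T$ and $T'$ range over bounded sets, the
remainders after the terms with $|\alpha|<N$ are bounded in $S^{m+m'-N}$ and
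$S^{m-N}$, respectively.

\smallskip\noindent
(F2) Let $D$ be a bounded family in $L^0$. Suppose that in every chart there is a
bounded family $q$ in $S^0$ such that $qd-1$ and $dq-1$ are bounded in $S^{-1}$.
Then there is a bounded family $E$ in $L^0$ such that $1-ED$ and $1-DE$ are
bounded in $L^{-\infty}$.

This is the usual elliptic parametrix. One patches the operators $q(x,D_x)$ to an
operator $E_0$ and sums $\sum_j(1-E_0D)^jE_0$ asymptotically. The cut-offs in the
summation depend only on bounds for seminorms, so one choice serves the whole
family. No continuity of $E$ is claimed.

\smallskip\noindent
(F3) If a bounded sequence in $S^m$ converges pointwise, then its limit lies in
$S^m$, obeys the same bounds, and is attained in $S^{m+1}$. This follows from the
Arzel\`a--Ascoli theorem.

\smallskip\noindent
(F4) If $T\in L^0_\cl$ is bounded below on $L^2$, its principal symbol $t_0$ is
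injective. Indeed, $\|T(e^{irx\xi}u)\|\to\|t_0(\cdot,\xi)u\|$ as $r\to\infty$,
for $\xi\ne0$ and smooth $u$ supported in a chart.

\subsection{Operators with parameter}\label{sec:param}

The usual parameter-dependent class is denoted by
$L^\mu_\cl(\Lambda)=L^\mu_\cl(\Lambda;M,F_0,F_1)$. The kernel of such an operator
is smooth off the diagonal and rapidly decreasing in $\tau$ there. Its local
symbols $a$ are smooth in $(x,\xi,\tau)$. They have components $a_j$, smooth for
$(\xi,\tau)\neq0$ and homogeneous of degree $\mu-j$ in $(\xi,\tau)$, with
\begin{equation}\label{eq:usual}
 \partial_\xi^\alpha\partial_x^\beta\partial_\tau^k\Big(a-\sum_{j<N}a_j\Big)
 =O\big(|\xi,\tau|^{\mu-N-|\alpha|-k}\big),\qquad |\xi,\tau|\ge1.
\end{equation}
All these functions and their derivatives are jointly continuous in all
variables, including $\theta$, and the estimates are uniform in $\theta$.

For $\xi\neq0$ define $\phi\in\sz^{n-1}$ and $\rho\in[0,\pi/2]$ by
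\[
 \xi=|\xi,\tau|\sin\rho\cdot\phi,\qquad \tau=|\xi,\tau|\cos\rho,
\]
with $\rho=0$ for $\tau=\infty$. For $\mu\in\rz$ and $j\in\nz_0$ let
$\calH^\mu_j$ be the space of matrix functions
\[
 h(x,\xi,\lambda)=|\xi,\tau|^\mu\,|\xi|^{-j}\,\wh h(x,\phi,\rho,\theta),
\]
where all $(x,\phi,\rho)$-derivatives of $\wh h$ exist and are continuous on
$U\times\sz^{n-1}\times[0,\pi/2]\times I$. Elements of $\calH^0_j$ are defined
for all $\lambda\in\Lbar$.

The space $\calH^0_j$ is the space $\bfS^{(-j)}(\Lambda)$ of \cite{Se2}. There
one asks that, for each $\ell$, the function $\wh h$ be a polynomial of degree
$\ell$ in $\rho$ with smooth coefficients, plus a remainder whose derivatives
under $\partial_x,\partial_\phi,\rho\partial_\rho$ are all
$O(\rho^{\ell+1-\varepsilon})$ for every $\varepsilon>0$. Taylor's formula gives
this for $h\in\calH^0_j$. Conversely, such a remainder is $C^\ell$ up to
$\rho=0$.

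We now recall the classes in which the theorem is formulated. The space
$\bfS^m(\Lambda)$ consists of the bounded continuous maps $\Lambda\to S^m$ that
converge in $S^{m+1}$ as $\tau\to\infty$, uniformly in $\theta$, to a continuous
map $I\to S^m$. Replacing $S$ by $L$ defines $\bfL^m(\Lambda)$, and
$\bfL^m_0(\Lambda)$ is the subspace with limit zero. A family
$T\in\bfL^0(\Lambda)$ is \emph{weakly classical}, $T\in\bfL^0_\wcl(\Lambda)$, if
in every chart there are $t_j\in\calH^0_j$ with\footnote{The symbols of
\cite{Se2} are defined for all $x\in\rz^n$. On $M$ they are used after
multiplication by cut-off functions, so the conditions imposed there for large
$|x|$ play no role.}
\[
 t-\chi\sum_{j<N}t_j\in\bfS^{-N}(\Lambda)\qquad\text{for all }N\in\nz_0.
\]

Finally, $\calN$ denotes the continuous families $\Lambda\to L^{-\infty}$ that
vanish for large $\tau$. Clearly $\calN\subset\bfL^{-\infty}_0(\Lambda)$.

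\section{Families of ordinary operators with an expansion}

\subsection{Products and examples}

We shall use the inequality
\begin{equation}\label{eq:peetre}
 \spk{\xi,\tau}^\mu\le\spk{\tau}^\mu\spk{\xi}^{|\mu|},
\end{equation}
which follows from $\spk{\tau}\le\spk{\xi,\tau}\le\spk{\tau}\spk{\xi}$.

\begin{lemma}\label{lem:hom}
We have
\[
 \calH^\mu_j\,\calH^\nu_k\subset\calH^{\mu+\nu}_{j+k},\qquad
 \partial_\xi^\alpha\partial_x^\beta\calH^\mu_j\subset\calH^\mu_{j+|\alpha|},
 \qquad \partial_\tau\calH^0_j\subset\calH^0_{j+1}.
\]
For $h\in\calH^\mu_j$ the family $\spk{\tau}^{-\mu}\chi h$ is bounded in
$S^{|\mu|-j}$.
\end{lemma}

\begin{proof}
The first inclusion is clear. The other two follow from the chain rule, since
\[
 |\xi|\,\partial_{\xi_i}\rho=\phi_i\sin\rho\cos\rho,\qquad
 |\xi|\,\partial_\tau\rho=-\sin^2\rho,\qquad
 |\xi|\,\partial_{\xi_i}\log|\xi,\tau|=\phi_i\sin^2\rho,
\]
and $\partial_{\xi_i}|\xi|$ and $|\xi|\,\partial_{\xi_i}\phi$ are smooth
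functions of $\phi$. The last claim follows from the second inclusion and
\eqref{eq:peetre}.
\end{proof}

\begin{definition}
For $\mu\in\rz$ let $\bfW^\mu=\bfW^\mu(F_0,F_1)$ be the space of families
$T(\lambda)$, $\lambda\in\Lambda$, such that for some $m\ge|\mu|$:
\begin{itemize}
\item[(W1)] $\spk{\tau}^{-\mu}T$ extends to a continuous map $\Lbar\to L^m$.
\item[(W2)] In every chart there are $t_j\in\calH^\mu_j$ such that, for every
$N$, the family $\spk{\tau}^{-\mu}\big(t-\chi\sum_{j<N}t_j\big)$ is bounded in
$S^{m-N}$.
\end{itemize}
The value of the extension at $(\infty,\theta)$ is the \emph{limit-family}
$T^\infty(\theta)$. In each chart we put
$\sigma(T)=t_0=\lim_{r\to\infty}r^{-\mu}t(x,r\xi,r\tau,\theta)$.
\end{definition}

The freedom in $m$ makes membership easy to check and loses nothing. Taking more
terms of the expansion and using Lemma \ref{lem:hom}, one sees that (W2) always
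holds with $m=|\mu|$.

\begin{lemma}\label{lem:product}
If $T\in\bfW^\mu$ and $T'\in\bfW^\nu$, then $TT'\in\bfW^{\mu+\nu}$ and
$T^*\in\bfW^\mu$. Both $\sigma$ and the limit-family respect products and
adjoints.
\end{lemma}

\begin{proof}
By (W1), $\spk{\tau}^{-\mu}T$ and $\spk{\tau}^{-\nu}T'$ are bounded continuous
families in $L^m$ and $L^{m'}$. So (F1) gives (W1) for the product, with the
product of the limit-families as its limit. Inserting (W2) into
\eqref{eq:leibniz} gives (W2), with $m+m'$ in place of $m$ and with the
components
\[
 \sum_{j+k+|\alpha|=N}\frac1{\alpha!}\,\partial_\xi^\alpha t_j\,D_x^\alpha t'_k
 \;\in\;\calH^{\mu+\nu}_N .
\]
Terms containing $\chi^2-\chi$ or a derivative of $\chi$ are supported in
$|\xi|\le2$, and after multiplication by $\spk{\tau}^{-\mu-\nu}$ they are bounded
in $S^{-\infty}$. The adjoint is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:examples}
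The following inclusions hold, and in both cases $\sigma$ is the usual principal
symbol.
\begin{itemize}
\item[(a)] $L^\mu_\cl(\Lambda)\subset\bfW^\mu$ for $\mu\in\rz$. The limit-family
of $A$ is the bundle homomorphism $\sigma(A)(x,0,1,\theta)$.
\item[(b)] $L^\mu_\cl\subset\bfW^\mu$ for $\mu\in\nz_0$. The limit-family of $A$
is $A$ if $\mu=0$, and $0$ if $\mu>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By homogeneity,
\[
 a_j=|\xi,\tau|^\mu|\xi|^{-j}\,(\sin\rho)^j\,
 a_j(x,\sin\rho\cdot\phi,\cos\rho,\theta)\in\calH^\mu_j .
\]
The estimates in (W2), with $m=|\mu|$, follow for $|\xi|\ge2$ from
\eqref{eq:usual} and \eqref{eq:peetre}. For $|\xi|\le2$, all derivatives of $a$
and of $\chi a_j$ are $O(\spk{\tau}^\mu)$. For fixed $(x,\xi)$ we have
\[
 \tau^{-\mu}a(x,\xi,\lambda)=a_0(x,\xi/\tau,1,\theta)+O(\tau^{-1})
 \longrightarrow a_0(x,0,1,\theta)\qquad(\tau\to\infty),
\]
uniformly in $\theta$. Off the diagonal, the kernel of $\spk{\tau}^{-\mu}A$ tends
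to zero. Hence (F3) gives (W1) with $m=|\mu|+1$.

(b) Here $a_j=|\xi,\tau|^\mu|\xi|^{-j}(\sin\rho)^\mu a_j(x,\phi)\in\calH^\mu_j$.
The rest is immediate, because $\spk{\tau}^{-\mu}$ is continuous on $[0,\infty]$.
\end{proof}

\begin{lemma}\label{lem:wcl}
We have $\bfW^0=\bfL^0_\wcl(\Lambda)$. For $T\in\bfW^0$, condition
\textup{(W2)} holds on all of $\Lbar$ with $m=0$. In particular, $T$ is bounded
in $L^0$, and $T^\infty(\theta)$ is a classical operator of order zero with
principal symbol $\sigma(T)|_{\rho=0}$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ holds by definition, with $m=1$. Let $T\in\bfW^0$ and
$r_N=t-\chi\sum_{j<N}t_j$. This family is bounded in $S^{-N}$ on $\Lambda$, and
for fixed $(x,\xi)$ it is continuous on $\Lbar$. By (F3) it is bounded in
$S^{-N}$ on $\Lbar$ and continuous as a map $\Lbar\to S^{1-N}$.

It remains to check continuity with values in $S^{-N}$, separately on $\Lambda$
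and on $\{\infty\}\times I$. Write $r_N=\chi t_N+r_{N+1}$. The second term has
just been treated. The first is continuous in $\theta$ by the definition of
$\calH^0_N$, and uniformly Lipschitz in $\tau<\infty$ by Lemma \ref{lem:hom}.
Thus $r_N\in\bfS^{-N}(\Lambda)$. The case $N=0$, together with (W1) off the
diagonal, gives $T\in\bfL^0(\Lambda)$.
\end{proof}

\subsection{Inversion for large parameters}

\begin{proposition}\label{prop:left}
Let $C\in\bfW^0(F_0,F_1)$. Assume that $\sigma(C)$ is injective for $\xi\ne0$ and
$\lambda\in\Lambda$, and that each $C^\infty(\theta)$ is bounded below on $L^2$.
Then there is an $X\in\bfW^0(F_1,F_0)$ with $XC-1\in\calN$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wcl} and (F4), $\sigma(C)$ is injective at $\rho=0$ as well.
Hence $d_0=\sigma(C)^*\sigma(C)$ is invertible for all $\rho\in[0,\pi/2]$, and
$d_0^{-1}\in\calH^0_0$. So (F2) applies to $C^*C$, with $q=\chi d_0^{-1}$, and
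gives a parametrix $E(\lambda)$, $\lambda\in\Lbar$.

Fix a self-adjoint smoothing operator $G$ on $F_0$ with $(Gu,u)>0$ for $u\ne0$,
for instance the heat operator $e^{-\nabla^*\nabla}$ of a connection. Fix also a
smooth function $\omega\ge0$ of compact support which equals $1$ on $[0,1]$.

\smallskip
\emph{Step 1. There is a $k\in\nz$ such that}
\begin{equation}\label{eq:positive}
 D(\lambda):=C(\lambda)^*C(\lambda)+\omega(\tau/k)\,G\;\ge\;1/k
 \qquad\text{for all }\lambda\in\Lbar.
\end{equation}
Otherwise there are $\lambda_k\in\Lbar$ and $u_k\in L^2$ with $\|u_k\|=1$ and
\[
 \|C(\lambda_k)u_k\|^2+\omega(\tau_k/k)\,(Gu_k,u_k)<1/k .
\]
In the decomposition
\[
 u_k=(1-EC^*C)(\lambda_k)\,u_k+(EC^*)(\lambda_k)\,C(\lambda_k)u_k
\]
the first term is bounded in $C^\infty$ and the second tends to $0$ in $L^2$.
Along a subsequence, therefore, $\lambda_k\to\lambda$ in $\Lbar$ and $u_k\to u$
in $L^2$, where $u$ is smooth and $\|u\|=1$.

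If $\tau<\infty$, then $\omega(\tau_k/k)=1$ for large $k$, so $(Gu,u)=0$. If
$\tau=\infty$, then (W1) and the uniform boundedness of $C$ on $L^2$ give
\[
 C^\infty(\theta)u=\lim C(\lambda_k)u=\lim C(\lambda_k)u_k=0 .
\]
Both cases contradict $u\neq0$. This proves \eqref{eq:positive}. We fix such a
$k$. Then $D\in\bfW^0$, $\sigma(D)=d_0$, and $\|D(\lambda)^{-1}\|\le k$.

\smallskip
\emph{Step 2. $D^{-1}$ is bounded in $L^0$ and satisfies \textup{(W1)}.}
The families $K_1=1-ED$ and $K_2=1-DE$ are bounded in $L^{-\infty}$, and
\begin{equation}\label{eq:inverse}
 D^{-1}=E+K_1E+K_1D^{-1}K_2 .
\end{equation}
The last term is bounded in every $\mathcal L(H^{-s},H^s)$, hence in
$L^{-\infty}$. So $D^{-1}$ is bounded in $L^0$. Now (W1) passes from $D$ to
$D^{-1}$ by (F1) and the identity
\[
 D(\lambda)^{-1}-D(\lambda')^{-1}
 =D(\lambda)^{-1}\big(D(\lambda')-D(\lambda)\big)D(\lambda')^{-1}.
\]

\smallskip
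\emph{Step 3. $D^{-1}$ satisfies \textup{(W2)}.}
In any chart let $e$ be the local symbol of $D^{-1}$, and let $d_l\in\calH^0_l$
be the components of $D$. Define $e_0=d_0^{-1}$ and
\begin{equation}\label{eq:recursion}
 e_N=-\sum_{\substack{j+l+|\alpha|=N\\ j<N}}\frac1{\alpha!}\,
 \partial_\xi^\alpha e_j\,(D_x^\alpha d_l)\,d_0^{-1},\qquad N\ge1 .
\end{equation}
By Lemma \ref{lem:hom}, $e_N\in\calH^0_N$. We show by induction that
$r_N=e-\chi\sum_{j<N}e_j$ is bounded in $S^{-N}$. For $N=0$ this is Step 2.

Assume it for $N$, insert $e=\chi\sum_{j<N}e_j+r_N$ into the expansion
\eqref{eq:leibniz} of $D^{-1}D=1$, and compute modulo families bounded in
$S^{-N-1}$. The term $r_N$ contributes $\chi r_Nd_0$. By \eqref{eq:recursion},
the sum contributes $\chi(1-e_Nd_0)$; for $N=0$ both vanish. Hence
$\chi(r_N-e_N)d_0$ is bounded in $S^{-N-1}$. Multiplying on the right by
$\chi d_0^{-1}$ shows that $r_{N+1}=r_N-\chi e_N$ is bounded in $S^{-N-1}$.

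\smallskip
Thus $D^{-1}\in\bfW^0$. The family $X=D^{-1}C^*$ belongs to $\bfW^0$, and
$XC-1=-\omega(\tau/k)\,D^{-1}G\in\calN$.
\end{proof}

\section{Applications}

Fix any $R\in L^{-\mu}_\cl(\Lambda;M,F_1,F_1)$ with principal symbol
$(|\xi|_x^2+\tau^2)^{-\mu/2}$, where $|\xi|_x$ is the Riemannian length. By Lemma
\ref{lem:examples}, $R\in\bfW^{-\mu}$ and $R^\infty=1$. In particular, every
$A\in\bfW^\mu(F_0,F_1)$ has a limit-family $A^\infty=(RA)^\infty$ of order zero.

\begin{theorem}\label{thm:general}
Let $A\in\bfW^\mu(F_0,F_1)$ with $\mu\in\rz$, let $P_j\in\bfW^0(F_j,F_j)$ satisfy
$P_j^2=P_j$, and put $A_0=P_1AP_0$. Assume that
\begin{itemize}
\item[(i)] $\sigma(A_0)$ maps the range of $\sigma(P_0)$ bijectively onto that of
$\sigma(P_1)$, at every point with $\xi\ne0$ and $\lambda\in\Lambda$;
\item[(ii)] $A_0^\infty(\theta):P_0^\infty(\theta)L^2\to P_1^\infty(\theta)L^2$
is bijective for every $\theta\in I$.
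\end{itemize}
Then there is a $B\in\bfL^0_\wcl(\Lambda;M,F_1,F_0)$ such that $B_0=P_0BRP_1$
satisfies
\[
 B_0A_0-P_0\in\calN,\qquad A_0B_0-P_1\in\calN .
\]
\end{theorem}

\begin{proof}
Write $\equiv$ for equality modulo $\calN$. By (F1), this relation is preserved
by adjoints and by multiplication with elements of any $\bfW^\nu$. By Lemma
\ref{lem:product},
\[
 C=\begin{pmatrix}RA_0\\ 1-P_0\end{pmatrix}\in\bfW^0(F_0,F_1\oplus F_0).
\]
If $\sigma(C)v=0$, then $v=\sigma(P_0)v$ and $\sigma(A_0)v=0$, so $v=0$ by (i).
By (ii) and the bounded inverse theorem, for each $\theta$,
\[
 \|u\|\le\|P_0^\infty u\|+\|(1-P_0^\infty)u\|
 \le c\,\|A_0^\infty u\|+\|(1-P_0^\infty)u\|,
\]
so $C^\infty(\theta)$ is bounded below. Proposition \ref{prop:left} gives
$X=(B,\,B')\in\bfW^0$ with
\[
 BRA_0+B'(1-P_0)\equiv1 .
\]
Multiplying by $P_0$ on both sides yields $B_0A_0\equiv P_0$. By Lemma
\ref{lem:wcl}, $B$ is weakly classical.

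Conditions (i) and (ii) also hold for $A_0^*=P_0^*A^*P_1^*$. Indeed, a bounded
map $T=Q_1TQ_0$ is bijective between the ranges of two projections $Q_0,Q_1$
exactly when $ST=Q_0$ and $TS=Q_1$ for some bounded $S=Q_0SQ_1$, and this
property passes to adjoints. We apply the first part to $A_0^*$ and take
adjoints. This gives $Y=P_0YP_1\in\bfW^{-\mu}$ with $A_0Y\equiv P_1$. Then
\[
 B_0=B_0P_1\equiv B_0A_0Y\equiv P_0Y=Y,
\]
and so $A_0B_0\equiv P_1$.
\end{proof}

The proof gives $B=D^{-1}A_0^*R^*$ with $D$ from \eqref{eq:positive}, which is
\eqref{eq:formula} for large $\tau$. Seiler's theorems are now special cases.
From here on let $P_j\in L^0_\cl(M,F_j,F_j)$ be projections with principal
symbols $p_j$, and write $H^s(P_j)=P_jH^s(M,F_j)$.

\begin{theorem}[{\cite[Theorem 5.1]{Se2}}]\label{thm:main}
Let $A\in L^\mu_\cl(\Lambda;M,F_0,F_1)$, $\mu\in\rz$, have principal symbol
$a^{(\mu)}$. Assume that the maps
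\begin{align*}
 p_1a^{(\mu)}p_0&:\operatorname{ran}p_0\longrightarrow\operatorname{ran}p_1
 &&\text{on }(T^*M\setminus0)\times\Lambda,\\
 P_1\,a^{(\mu)}(x,0,1,\theta)\,P_0&:H^0(P_0)\longrightarrow H^0(P_1)
 &&\text{for }\theta\in I
\end{align*}
are isomorphisms. Then there are $B\in\bfL^0_\wcl(\Lambda;M,F_1,F_0)$,
$R\in L^{-\mu}_\cl(\Lambda;M,F_1,F_1)$ and $\tau_0\ge0$ such that
$B_0=P_0BRP_1$ is the inverse of
\[
 A_0(\lambda)=P_1A(\lambda)P_0:H^s(P_0)\longrightarrow H^{s-\mu}(P_1)
\]
for all $\tau\ge\tau_0$ and all $s\in\rz$. Moreover,
\[
 B_0A_0-P_0\in P_0\,\bfL^{-\infty}_0(\Lambda)\,P_0,\qquad
 A_0B_0-P_1\in P_1\,\bfL^{-\infty}_0(\Lambda)\,P_1,
\]
and both remainders vanish for $\tau\ge\tau_0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:product} and \ref{lem:examples}, the two assumptions are
conditions (i) and (ii) of Theorem \ref{thm:general}. The remainders obtained
there lie in $\calN\subset\bfL^{-\infty}_0(\Lambda)$, and they are unchanged by
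multiplication on both sides with $P_0$, respectively $P_1$. For fixed $\lambda$
the operators $A_0$ and $B_0$ have orders $\mu$ and $-\mu$. So they are inverse
to each other on the stated spaces once the remainders vanish.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{Se2}}]
Let $F_0=F_1=F$, and let $A\in L^\mu_\cl(M,F,F)$ have positive integer order
$\mu$ and principal symbol $a^{(\mu)}$. Assume that
\[
 p_1(\tau^\mu e^{i\theta}-a^{(\mu)})p_0:
 \operatorname{ran}p_0\longrightarrow\operatorname{ran}p_1
\]
is an isomorphism on $(T^*M\setminus0)\times\Lambda$, and that
$P_1P_0:H^0(P_0)\to H^0(P_1)$ is an isomorphism. Then the conclusions of Theorem
\ref{thm:main} hold for $A_0=P_1(\tau^\mu e^{i\theta}-A)P_0$.
\end{theorem}

\begin{proof}
Since $\tau^\mu e^{i\theta}\in L^\mu_\cl(\Lambda)$, Lemma \ref{lem:examples}
shows that $\tau^\mu e^{i\theta}-A\in\bfW^\mu$, with limit-family $e^{i\theta}$.
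The previous proof applies unchanged.
\end{proof}

\begin{remark}\upshape
Theorem 5.1 of \cite{Se2} also assumes that the angular symbol
$p_1a^{(\mu)}(x,0,1,\theta)p_0$ is invertible between the ranges. We did not need
this assumption, because (F4) supplies it. For $\mu=0$ and $R=1$, Theorem
\ref{thm:general} inverts every parameter-elliptic operator of order zero in the
weakly classical Toeplitz calculus on $M$, including those whose projections
depend on $\lambda$. The auxiliary calculi on $\rz^n$ from \cite{Se2} are not
needed here and have not been reproved.
\end{remark}

\end{document}
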